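\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,mathrsfs,hyperref}

\renewcommand{\L}{\mathsf{L}}
\newcommand{\aL}{\mathsf{aL}}
\newcommand{\Bor}{\mathsf{Bor}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\pow}{\mathscr{P}}
\newcommand{\pre}[2]{{}^{#1}#2}
\newcommand{\conc}{{}^\smallfrown}
\newcommand{\rg}{\operatorname{rg}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\AC}{\mathsf{AC}}
\newcommand{\AD}{\mathsf{AD}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A trichotomy for nonexpansive reducibility]{A trichotomy for nonexpansive reducibility on ultrametric Polish spaces}
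\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the hierarchy induced by nonexpansive functions on the Borel subsets of an ultrametric Polish space is either semi-well-ordered, or semi-linear and ill-founded, or contains a copy of $\pow(\omega)/\mathrm{fin}$, and we characterize each case in terms of the metric. This settles a question of Motto Ros and Schlicht.
\end{abstract}

\maketitle

\section{Introduction}

Except in Section~\ref{sec:choice}, our base theory is $\mathsf{ZF}+\mathsf{DC}(\RR)$. Let $X=(X,d)$ be a metric space, and let $\F$ be a set of functions from $X$ to itself which contains the identity and is closed under composition. For $A,B\subseteq X$, write $A\leq_\F B$ if $A=f^{-1}(B)$ for some $f\in\F$, and let $\neg A=X\setminus A$. The quotient of the preorder $\leq_\F$ is the \emph{$\F$-hierarchy}. We are mainly concerned with the set $\F=\L(d)$ of \emph{nonexpansive} functions, those satisfying $d(f(x),f(y))\leq d(x,y)$ for all $x,y\in X$. The following terminology comes from~\cite{MSS,MR}.

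\begin{definition}
The $\F$-hierarchy on a class of subsets of $X$ is \emph{semi-linear} if $A\leq_\F B$ or $\neg B\leq_\F A$ for all $A,B$ in the class. It is called:
\begin{itemize}
\item \emph{very good} if it is semi-linear and well-founded;
\item \emph{good} if it is well-founded and has no infinite antichain;
\item \emph{bad} if it has an infinite antichain;
\item \emph{very bad} if it is bad and ill-founded.
\end{itemize}
\end{definition}

By the work of Wadge~\cite{Wadge}, Martin and Monk, the $\L(\bar d)$-hierarchy on the Borel subsets of the Baire space $\pre{\omega}{\omega}$ is very good, where $\bar d(x,y)=2^{-n}$ for the least $n$ with $x(n)\neq y(n)$. For continuous reductions the picture on arbitrary Polish spaces is now clear: the hierarchy is very good on zero-dimensional spaces, where it is completely described in~\cite{CMS}, and bad on all others~\cite{Schlicht}. Nonexpansive reductions are sensitive to the metric, and Motto Ros~\cite{MR} found compatible complete ultrametrics on $\pre{\omega}{\omega}$ for which they give a very bad hierarchy.

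Motto Ros and Schlicht~\cite{MRS} then studied all \emph{ultrametric Polish spaces}, that is, all separable complete ultrametric spaces. They settled the cases of uniformly continuous and of Lipschitz reductions. For nonexpansive reductions they obtained the following partial results, where $R(d)$ is the set of nonzero distances of $X$. The hierarchy on Borel sets is very bad if $R(d)$ contains an \emph{honest increasing sequence} (Definition~\ref{def:honest} below). It is very good if $R(d)$ is finite or a decreasing sequence converging to $0$, and also for one further family of ultrametrics on $\pre{\omega}{\omega}$, which they treated by an analysis of normal forms \cite[Theorems 4.2, 4.7 and 4.10]{MRS}. They asked whether it is good, or very good, in all the remaining cases \cite[Question 4.11]{MRS}. We know of no later progress on this problem.

Our results are as follows; $\subseteq^*$ denotes inclusion modulo finite sets.

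\begin{enumerate}[(A)]
\item For every ultrametric Polish space $X$, the $\L(d)$-hierarchy on Borel sets falls under exactly one of three cases (Theorem~\ref{th:main}):
\begin{enumerate}[(1)]
\item $R(d)$ contains no strictly increasing sequence, and the hierarchy is very good;
\item $R(d)$ contains a strictly increasing sequence but no honest one, and the hierarchy is semi-linear and ill-founded;
\item $R(d)$ contains an honest increasing sequence, and $(\pow(\omega),\subseteq^*)$ embeds into the hierarchy.
\end{enumerate}
The conclusion in (3) is the theorem of~\cite{MRS} just quoted; the other two cases show that its hypothesis is also necessary.
\item In case (1), the Borel functions from $X$ into any better-quasi-order are better-quasi-ordered by nonexpansive reducibility (Theorem~\ref{th:bqo}). For $\bar d$ this goes back to van Engelen, Miller and Steel~\cite{EMS}.
\item All three cases occur on every noncompact zero-dimensional Polish space (Corollary~\ref{cor:compact}). Thus the answer to \cite[Question 4.11]{MRS} is negative, even on $\pre{\omega}{\omega}$. On the other hand, the well-foundedness conjecture stated just before that question is true (Corollary~\ref{cor:phi}).
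\item A similar trichotomy holds for almost nonexpansive reducibility (Theorem~\ref{th:almost}).
\item Under $\AC$, every quasi-order of size at most $2^{\aleph_0}$ embeds into the $\F$-hierarchy on all subsets of an uncountable $X$, whenever $\F$ contains $\L(d)$ and consists of Borel functions (Theorem~\ref{th:choice}). This extends \cite[Theorem 6.3]{MRS} and answers \cite[Question 6.13(1)]{MRS}.
\end{enumerate}

The main difficulty is that $R(d)$ may accumulate at positive reals. The balls containing a point then need not form an $\omega$-sequence, decreasing sequences of balls may have empty intersection, and the usual Lipschitz game no longer applies. In Section~\ref{sec:game} we replace it by a game of length $\omega$ in which the first player chooses the scales. We then show how to turn a winning strategy for that player into a reduction in the opposite direction.

Two general remarks are in order.
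\begin{enumerate}[i)]
\item Completeness is not needed for (A) and (B). We prove them for all \emph{Borel ultrametric spaces}, by which we mean nonempty separable ultrametric spaces that are Borel in their completion.
\item The proof of (A) uses definability only to obtain the determinacy of games on a countable set and the Baire property of a subset of $\pre{\omega}{2}$. So under $\AD$ the trichotomy holds for all subsets of all separable ultrametric spaces.
\end{enumerate}

\section{Basic facts about ultrametric spaces}

All spaces are nonempty, and the metric of each is denoted by $d$. For $r>0$ let $B(x,r)=\{y\mid d(x,y)<r\}$ and $B[x,r]=\{y\mid d(x,y)\leq r\}$. The unqualified word \emph{ball} refers to sets of the second kind. We use the following standard facts about ultrametric spaces without mention.
\begin{enumerate}[(1)]
\item If $d(x,z)\neq d(y,z)$, then $d(x,y)=\max\{d(x,z),d(y,z)\}$.
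\item Balls of either kind are clopen, and each of their points is a center. Any two of them are nested or disjoint.
\item If $E$ is a ball of either kind, $x,x'\in E$ and $y\notin E$, then $d(x,x')<d(x,y)=d(x',y)$.
\item If the space is separable, then $R(d)$ is countable.
\end{enumerate}

\begin{definition}[{\cite[Definition 4.1]{MRS}}]\label{def:honest}
A strictly increasing sequence $(r_n)_{n\in\omega}$ in $R(d)$ is \emph{honest} if there are points $x_n,y_n$ such that $d(x_n,x_m)=r_{\max\{n,m\}}$ whenever $n\neq m$, and
\[
r_0>d(x_0,y_0)>d(x_1,y_1)>\cdots.
\]
\end{definition}

A \emph{tower} is a sequence of balls $E_0\subsetneq E_1\subsetneq\cdots$. If $x\in E_0$ and $x_k\in E_{k+1}\setminus E_k$, then the distances $d(x,x_k)$ are strictly increasing. So there are no towers when $R(d)$ contains no strictly increasing sequence. The next lemma says that, without honest sequences, a tower can always be cut off at a finite stage.

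\begin{lemma}\label{lem:tower}
Let $Y$ be an ultrametric space with no honest increasing sequence. Let $B\subseteq Y$, let $U$ be the union of a tower $(E_k)_{k\in\omega}$, and let $F\subseteq U$ be finite. Then there are $k$ with $F\subseteq E_k$ and a nonexpansive $\pi\colon U\to E_k$ such that $\pi$ is the identity on $E_k$, the set $\pi(U\setminus E_k)$ is finite, and $y\in B\iff\pi(y)\in B$ for all $y\in U$.
\end{lemma}

\begin{proof}
We may assume that $F\subseteq E_0$. Call $(a,b)$ a \emph{split pair} if $a\in B$ and $b\notin B$. If $U$ contains no split pair, take $k=0$ and send $U\setminus E_0$ to one point of $E_0$.

Otherwise, we claim that some $E_k$ contains a split pair $(a,b)$ with $d(a,b)\leq d(a',b')$ for all split pairs $(a',b')$ in $U\setminus E_k$. If not, we can recursively find $k_0<k_1<\cdots$ and split pairs $(a_n,b_n)$ in $E_{k_n}$ such that
\[
a_{n+1},b_{n+1}\notin E_{k_n}\quad\text{and}\quad d(a_{n+1},b_{n+1})<d(a_n,b_n).
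\]
Put $r_n=d(a_0,a_{n+1})$. By fact (3), these numbers strictly increase, $d(a_m,a_{n+1})=r_n$ for $m\leq n$, and $d(a_0,b_0)<r_0$. So $x_n=a_{n+1}$ and $y_n=b_{n+1}$ witness that $(r_n)_{n\in\omega}$ is honest, a contradiction.

Given such $k,a,b$, let $\pi$ fix $E_k$ pointwise, send $(U\setminus E_k)\cap B$ to $a$, and send the rest of $U$ to $b$. It is nonexpansive on $U\setminus E_k$ by the choice of $(a,b)$. If $y\in E_k$ and $y'\in U\setminus E_k$, then $d(y,\pi(y'))<d(y,y')$ by fact (3).
\end{proof}

We next record the two sources of bad behavior. The first is very simple.

\begin{lemma}\label{lem:gaps}
In any separable ultrametric space there are clopen sets $A_r$, for $r\in R(d)$, such that $A_r\leq_{\L(d)}A_s$ if $s\leq r$, and $s\leq Lr$ if $A_r$ reduces to $A_s$ by a Lipschitz function with constant $L$.
\end{lemma}

\begin{proof}
Pick $x_r,y_r$ at distance $r$ and let $A_r=B(x_r,r)$. If $s\leq r$, the function with value $x_s$ on $A_r$ and $y_s$ on $\neg A_r$ is a nonexpansive reduction of $A_r$ to $A_s$. Any reduction $f$ has $f(x_r)\in A_s$ and $f(y_r)\notin A_s$, so $s\leq d(f(x_r),f(y_r))$.
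\end{proof}

The second is \cite[Theorem 4.2]{MRS}. We include the argument to make clear that it does not use completeness.

\begin{proposition}[Motto Ros--Schlicht]\label{prop:honest}
If $R(d)$ contains an honest increasing sequence, there are clopen sets $\psi(a)$, for $a\subseteq\omega$, such that $a\subseteq^*b\iff\psi(a)\leq_{\L(d)}\psi(b)$.
\end{proposition}

\begin{proof}
With the notation of Definition~\ref{def:honest}, let $s_i=d(x_i,y_i)$ and $V_i=B(x_i,s_i)$. Distinct $V_i$'s are at distance at least $r_1$, and none contains any $y_j$. Let $\hat a=\{2i\mid i\in\omega\}\cup\{2i+1\mid i\in a\}$ and $\psi(a)=\bigcup_{i\in\hat a}V_i$, a clopen set.

Suppose that $a\subseteq^*b$, and fix an even $k>0$ with $\hat a\setminus k\subseteq\hat b$. The set $W=B(x_0,r_k)$ contains $V_i$ for $i<k$ and misses it for $i\geq k$. Let $f$ send $W\cap\psi(a)$ to $x_k$, send $W\setminus\psi(a)$ to $y_k$, send $V_i$ to $y_i$ for each $i\geq k$ outside $\hat a$, and fix all other points. Then $f$ reduces $\psi(a)$ to $\psi(b)$. It is nonexpansive on $W$, since $s_k<s_i$ for $i<k$, and constant on each of those $V_i$. These open balls are pairwise disjoint, and $f$ moves each of their points by at most the corresponding radius. Hence $f$ is nonexpansive.

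Conversely, let $f$ be a nonexpansive reduction. For $i\in\hat a$ let $j(i)\in\hat b$ be such that $f(x_i)\in V_{j(i)}$. As $f(y_i)\notin V_{j(i)}$, we have $s_{j(i)}\leq s_i$, so $j(i)\geq i$. If $i>j(0)$, then $r_{j(i)}=d(f(x_0),f(x_i))\leq r_i$, so $j(i)=i$. Thus $a\subseteq^*b$.
\end{proof}

\section{A game for nonexpansive functions}\label{sec:game}

\begin{definition}
A function $g\colon Y\to X$ is \emph{strictly contracting} if $d(g(y),g(y'))<d(y,y')$ whenever $y\neq y'$. It is \emph{shrinking} if in addition:
\begin{enumerate}
\item[(S)] for all positive reals $\rho_0\geq\rho_1\geq\cdots$ and all points $c_k\in Y$ with $d(c_k,c_{k+1})\leq\rho_k$, there is $x\in X$ such that $d(x,g(c_k))\leq\rho_k$ for all $k$.
\end{enumerate}
\end{definition}

Condition (S) will serve as a substitute for spherical completeness. This section is devoted to the following form of Wadge's lemma.

\begin{theorem}\label{th:wadge}
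Let $X$ and $Y$ be Borel ultrametric spaces.
\begin{enumerate}[\upshape(1)]
\item Suppose that $Y$ has no towers, and let $P\subseteq X\times Y$ be Borel. Then either there is a nonexpansive $f\colon X\to Y$ with $(x,f(x))\in P$ for all $x$, or there is a shrinking $g\colon Y\to X$ with $(g(y),y)\notin P$ for all $y$.
\item Suppose that $Y$ has no honest increasing sequence, and let $A\subseteq X$ and $B\subseteq Y$ be Borel. Then either $A=f^{-1}(B)$ for a nonexpansive $f\colon X\to Y$, or $Y\setminus B=g^{-1}(A)$ for a strictly contracting $g\colon Y\to X$.
\end{enumerate}
\end{theorem}

In the situation of (2), let $P=\{(x,y)\mid x\in A\iff y\in B\}$. Fix countable dense sets $D_X=\{q_i\mid i\in\omega\}\subseteq X$ and $D_Y\subseteq Y$. Let $S$ be the countable set consisting of the nonzero distances of $X$ and the numbers $2^{-n}$. The game $G(P)$ is played as follows:
\[
\begin{array}{c|ccccccc}
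\mathrm{I}&x_0&&(r_1,x_1)&&(r_2,x_2)&&\cdots\\ \hline
\mathrm{II}&&y_0&&y_1&&y_2&\cdots
\end{array}
\]
Here $x_n\in D_X$, $y_n\in D_Y$ and $r_n\in S$, and for all $n\geq1$ the rules require
\[
r_n\geq2^{-n},\qquad r_{n+1}\leq r_n,\qquad d(x_{n-1},x_n)\leq r_n,\qquad d(y_{n-1},y_n)\leq r_n.
\]
A legal move is always available. Player I wins if and only if
\begin{itemize}
\item $r_n\to0$ and $(x_n)_{n\in\omega}$ converges to a point $x\in X$, and
\item $(y_n)_{n\in\omega}$ does not converge to a point $y\in Y$ with $(x,y)\in P$.
\end{itemize}
When $r_n\to0$, both sequences have limits in the completions, and these limits are Borel functions of the run. So $G(P)$ is a Borel game on a countable set, and it is determined by Martin's theorem~\cite{Martin}. Theorem~\ref{th:wadge} therefore follows from the next two propositions.

\begin{proposition}\label{prop:II}
If II has a winning strategy in $G(P)$, there is a nonexpansive $f\colon X\to Y$ with $(x,f(x))\in P$ for all $x\in X$.
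\end{proposition}

\begin{proof}
Given $x\in X$, let I play $x_0=q_0$ and then, for $n\geq1$,
\[
r_n=\max\{d(x_{n-1},x),2^{-n}\},\qquad x_n=\text{the first $q_i$ in }B(x,r_n).
\]
These moves are legal, and $r_{n+1}<r_n$. Moreover $r_n\to0$. Indeed, suppose that $r_n>\varepsilon>0$ for all $n$, and pick $q_j\in B(x,\varepsilon)$. Then every $x_n$ is among $q_0,\dots,q_j$, and $r_n=d(x_{n-1},x)$ for large $n$. So $r_n$ takes finitely many values, which is impossible. Hence $x_n\to x$, and the answers $y_n$ given by the winning strategy converge to a point $f(x)\in Y$ with $(x,f(x))\in P$.

Let $x\neq x'$ and $\rho=d(x,x')$, and use primes for the run associated with $x'$. The two runs differ, so there is a least $n\geq1$ with $(r_n,x_n)\neq(r'_n,x'_n)$. Since $x_{n-1}=x'_{n-1}$, the ultrametric inequality gives $\max\{r_n,\rho\}=\max\{r'_n,\rho\}$. If one of $r_n,r'_n$ exceeded $\rho$, we would get $r_n=r'_n$ and $B(x,r_n)=B(x',r_n)$, hence $x_n=x'_n$. So $r_n,r'_n\leq\rho$. The move $y_{n-1}$ is common to the two runs, and by the rules both $f(x)$ and $f(x')$ lie in $B[y_{n-1},\rho]$. Thus $d(f(x),f(x'))\leq\rho$.
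\end{proof}

\begin{proposition}\label{prop:I}
In either situation of Theorem~\ref{th:wadge}, suppose that I has a winning strategy $\sigma$ in $G(P)$. Then there is a strictly contracting $g\colon Y\to X$ with $(g(y),y)\notin P$ for all $y\in Y$. In situation {\upshape(1)}, $g$ can be taken to be shrinking.
\end{proposition}

\begin{proof}
By a \emph{position} we mean a finite run consistent with $\sigma$ which ends with a move of I. If a position $t$ ends with $y_{n-1},(r_n,x_n)$, put
\[
x_t=x_n,\qquad r_t=r_n,\qquad E_t=B[y_{n-1},r_n].
\]
For the initial position $t$, put $x_t=x_0$ and $E_t=Y$. The legal moves of II at $t$ are the points of $E_t\cap D_Y$. Each of them, followed by the reply of $\sigma$, gives a \emph{successor} $s$ of $t$, and $E_s\subseteq E_t$. The radii $r_s$ have a positive lower bound by the rules, and $D_Y$ is dense. So the balls $E_s$ cover $E_t$.

For $z\in E_t$, those of these balls which contain $z$ form a countable chain; call its union a \emph{cell} of $t$. The cells partition $E_t$, and two points lie in the same cell exactly when they lie in a common $E_s$. Each cell is either one of the balls $E_s$ or the union of a tower of such balls.

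\begin{claim}\label{cl:cells}
Let $U$ be a cell of $t$, and let $s$ be a successor of $t$ with $E_s\subseteq U$. Then $d(z,z')>r_s$ for all $z\in U$ and $z'\in E_t\setminus U$.
\end{claim}

\begin{proof}[Proof of the Claim]
Pick $y\in E_s$. Some ball included in $U$ contains both $y$ and $z$, so $d(z,z')=d(y,z')$. The latter exceeds $r_s$ because $z'\notin E_s$.
\end{proof}

We now build a tree $T$ of positions, together with finite sets $F_t\subseteq E_t$ for $t\in T$. The root is the initial position, with $F_t=\emptyset$. Given $t\in T$, we choose for each cell $U$ of $t$ a successor $s=s(U)$ with $E_s\subseteq U$ and a nonexpansive map $\pi_U\colon U\to E_s$ as follows.
\begin{itemize}
\item If $U=E_s$ for some successor $s$, take such an $s$ and $\pi_U=\id$.
\item Otherwise $U$ is the union of a tower of balls $E_s$, so we are in situation (2). Take $s$ and $\pi_U$ from Lemma~\ref{lem:tower}, applied with $F=F_t\cap U$.
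\end{itemize}
The children of $t$ in $T$ are the positions $s=s(U)$, and we let
\[
F_s=(F_t\cap U)\cup\pi_U(U\setminus E_s).
\]
Every infinite branch $(t_n)_{n\in\omega}$ of $T$ is a run won by I. Hence $r_{t_n}\to0$, and the points $x_{t_n}$ converge to some $x\in X$. By the rules,
\begin{equation}\tag{$*$}\label{eq:near}
d(x,x_{t_n})\leq r_{t_{n+1}}\quad\text{for all }n.
\end{equation}

Given $y\in Y$, let $t_0$ be the root and $z_0=y$. Given $z_n\in E_{t_n}$, let $U$ be the cell of $t_n$ containing $z_n$, and put $t_{n+1}=s(U)$ and $z_{n+1}=\pi_U(z_n)$. Define $g(y)=\lim_nx_{t_n}$.

\begin{claim}
$(g(y),y)\notin P$.
\end{claim}

\begin{proof}[Proof of the Claim]
If $z_{n+1}\neq z_n$, then $z_{n+1}\in F_{t_{n+1}}$. If $z_m\in F_{t_m}$, then $z_{m+1}=z_m\in F_{t_{m+1}}$. So the sequence $(z_n)_{n\in\omega}$ changes at most once; let $y^*$ be its final value. This point lies in every $E_{t_n}$, so the moves of II along the branch converge to $y^*$. Since I wins, $(g(y),y^*)\notin P$. In situation (1) we have $y^*=y$. In situation (2) we have $y^*\in B\iff y\in B$, which suffices by the definition of $P$.
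\end{proof}

\begin{claim}
$g$ is strictly contracting.
\end{claim}

\begin{proof}[Proof of the Claim]
Let $y\neq y'$, and use primes for the sequences associated with $y'$. If the two branches coincide, then $g(y)=g(y')$. Otherwise let $t_n=t'_n$ be their last common node. The points $z_n$ and $z'_n$ come from $y$ and $y'$ through the same nonexpansive maps, and they lie in different cells of $t_n$. By \eqref{eq:near} and Claim~\ref{cl:cells},
\[
d(g(y),g(y'))\leq\max\{r_{t_{n+1}},r_{t'_{n+1}}\}<d(z_n,z'_n)\leq d(y,y').\qedhere
\]
\end{proof}

It remains to verify (S) in situation (1). Here the sets $E_s$, for $s$ a child of $t\in T$, partition $E_t$, and the branch associated with $y$ consists of all $t\in T$ with $y\in E_t$. Let $c_k$ and $\rho_k$ be as in (S). Since $d(g(c_k),g(c_l))\leq\rho_k$ for $l\geq k$, it is enough to find $x$ with $d(x,g(c_k))\leq\rho_k$ for all large $k$. The balls $N_k=B[c_k,\rho_k]$ decrease, so
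\[
T'=\{t\in T\mid N_k\subseteq E_t\text{ for some }k\}
\]
is a nonempty initial segment of a branch of $T$.

Suppose first that $T'$ is an infinite branch $(t_n)_{n\in\omega}$, and let $x=\lim_nx_{t_n}$. For each $n\geq1$ and all large $l$ we have $c_l\in E_{t_n}$, and then $d(x,g(c_l))\leq r_{t_n}$ by \eqref{eq:near}. So $g(c_l)\to x$, and $x$ is as required.

Suppose now that $T'$ has a last element $t$, and let $x=x_t$. For large $k$ we have $c_k\in E_s$ for some child $s$ of $t$, while $N_k\not\subseteq E_s$. As $E_s=B[c_k,r_s]$, this forces $r_s<\rho_k$. By \eqref{eq:near}, $d(x,g(c_k))\leq r_s<\rho_k$.
\end{proof}

\section{Nonexpansive reducibilities}

The Martin--Monk proof of well-foundedness (see \cite[Theorem 21.15]{Kechris}) lets infinitely many strategies play against each other. We replace this step with a fixed point argument. It adapts Prie\ss-Crampe's theorem~\cite{PC} that strictly contracting self-maps of spherically complete ultrametric spaces have fixed points.

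\begin{lemma}\label{lem:fixed}
Let $X$ be a Borel ultrametric space such that $R(d)$ contains no strictly increasing sequence, and let $g_n\colon X\to X$ be shrinking for each $n\in\omega$. Then there is exactly one $z\in\pre{\omega}{X}$ such that $z_n=g_n(z_{n+1})$ for all $n$.
\end{lemma}

\begin{proof}
Every nonempty subset of $R(d)\cup\{0\}$ has a maximum, so
\[
d^*(z,z')=\max_nd(z_n,z'_n)
\]
defines an ultrametric on $\pre{\omega}{X}$. Let $\Phi(z)_n=g_n(z_{n+1})$. Because the maximum defining $d^*(\Phi(z),\Phi(z'))$ is attained, $\Phi$ is strictly contracting. In particular it has at most one fixed point.

Suppose that it has none, so that $\rho(z)=d^*(z,\Phi(z))$ is always positive. Choose $z^k\in\pre{\omega}{X}$ such that the numbers $\rho_k=\rho(z^k)$ are nonincreasing and converge to $\inf\rho$. We have
\[
d^*(z^k,z^{k+1})\leq\max\{\rho_k,\ d^*(\Phi(z^k),\Phi(z^{k+1})),\ \rho_{k+1}\},
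\]
and as $\Phi$ is strictly contracting this yields $d^*(z^k,z^{k+1})\leq\rho_k$. Applying (S) to each $g_n$, with $c_k=z^k_{n+1}$, we obtain $w\in\pre{\omega}{X}$ with $d^*(w,\Phi(z^k))\leq\rho_k$ for all $k$. Then $d^*(w,z^k)\leq\rho_k$, so $d^*(\Phi(w),\Phi(z^k))\leq\rho_k$, and hence $\rho(w)\leq\rho_k$. Thus $\rho$ attains its infimum at $w$. But $\rho(\Phi(w))<\rho(w)$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:wf}
Let $X$ be a Borel ultrametric space such that $R(d)$ contains no strictly increasing sequence. Then $\leq_{\L(d)}$ is well-founded on the Borel subsets of $X$.
\end{proposition}

\begin{proof}
Write $\leq$ for $\leq_{\L(d)}$, and suppose that $(A_n)_{n\in\omega}$ is a strictly decreasing sequence of Borel sets. Then $A_n\nleq A_{n+1}$. Also $A_n\nleq\neg A_{n+1}$, since otherwise
\[
A_n\leq\neg A_{n+1}\leq\neg A_n\leq A_{n+1}.
\]
There are no towers in $X$, so Theorem~\ref{th:wadge}(1) gives shrinking functions $g_n^0,g_n^1$ such that for all $y\in X$
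\[
g_n^0(y)\notin A_n\iff y\in A_{n+1}\iff g_n^1(y)\in A_n.
\]
For $u\in\pre{\omega}{2}$, let $z^u$ be the unique sequence with $z^u_n=g_n^{u(n)}(z^u_{n+1})$ for all $n$. The set $H=\{u\mid z_0^u\in A_0\}$ is analytic, being the projection of a Borel set of pairs $(u,z)$. Hence it has the Baire property.

Suppose that $u$ and $v$ differ only at $n$. Uniqueness, applied to the functions with index greater than $n$, gives $z^u_{n+1}=z^v_{n+1}$. Therefore $z^u_n\in A_n\iff z^v_n\notin A_n$. The same equivalence follows successively for $n-1,\dots,0$, so $u\in H\iff v\notin H$.

Now $H$ or its complement is comeager in the basic open set determined by some $s\in\pre{n}{2}$. Changing the $n$-th coordinate is a homeomorphism of this open set which exchanges $H$ with its complement. This contradicts the Baire category theorem.
\end{proof}

\begin{theorem}\label{th:main}
Let $X=(X,d)$ be an ultrametric Polish space or, more generally, a Borel ultrametric space. Consider the $\L(d)$-hierarchy on the Borel subsets of $X$.
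\begin{enumerate}[\upshape(1)]
\item If $R(d)$ contains no strictly increasing sequence, the hierarchy is very good.
\item If $R(d)$ contains a strictly increasing sequence but no honest one, the hierarchy is semi-linear, and it is ill-founded already on clopen sets.
\item If $R(d)$ contains an honest increasing sequence, then $(\pow(\omega),\subseteq^*)$ embeds into the hierarchy on clopen sets, which is therefore very bad.
\end{enumerate}
\end{theorem}

\begin{proof}
Semi-linearity in (1) and (2) is Theorem~\ref{th:wadge}(2) with $Y=X$. Well-foundedness in (1) is Proposition~\ref{prop:wf}. Ill-foundedness in (2) follows from Lemma~\ref{lem:gaps}, and (3) is Proposition~\ref{prop:honest}.
\end{proof}

Since the three cases are exhaustive, we obtain the following equivalences.

\begin{corollary}
For the $\L(d)$-hierarchy on the Borel subsets of a Borel ultrametric space:
\begin{enumerate}[\upshape(1)]
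\item being very good, being good and being well-founded are each equivalent to the absence of strictly increasing sequences in $R(d)$;
\item being very bad, being bad and failing to be semi-linear are each equivalent to the existence of an honest increasing sequence in $R(d)$.
\end{enumerate}
\end{corollary}

We now pass from sets to functions with values in a quasi-order $Q$. Call such a function \emph{Borel} if it has countable range and Borel fibers. For an infinite set $N\subseteq\omega$ let $N^-=N\setminus\{\min N\}$. Following Simpson~\cite{Simpson}, $Q$ is a \emph{better-quasi-order} if there is no Borel $h\colon[\omega]^\omega\to Q$ with $h(N)\nleq_Qh(N^-)$ for all $N$. For $\alpha,\beta\colon X\to Q$, write $\alpha\leq_{\L(d)}\beta$ if there is $f\in\L(d)$ with $\alpha(x)\leq_Q\beta(f(x))$ for all $x$. The next proof follows the scheme of~\cite{EMS}, again with Lemma~\ref{lem:fixed} in place of the simultaneous games.

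\begin{theorem}\label{th:bqo}
Let $X$ be a Borel ultrametric space such that $R(d)$ contains no strictly increasing sequence, and let $Q$ be a better-quasi-order. Then $\leq_{\L(d)}$ is a better-quasi-order on the Borel functions from $X$ to $Q$.
\end{theorem}

\begin{proof}
Suppose that $N\mapsto\alpha_N$ is Borel and $\alpha_N\nleq_{\L(d)}\alpha_{N^-}$ for all $N$. By Theorem~\ref{th:wadge}(1) there are shrinking functions $g_N$ with
\[
\alpha_N(g_N(y))\nleq_Q\alpha_{N^-}(y)\quad\text{for all }y\in X.
\]
We choose $g_N$ so that it depends only on the pair $(\alpha_N,\alpha_{N^-})$, for which there are countably many possibilities. Let $N_0=N$ and $N_{n+1}=N_n^-$, and let $z^N$ be the unique sequence with $z^N_n=g_{N_n}(z^N_{n+1})$ for all $n$. Uniqueness gives $z_1^N=z_0^{N^-}$. Hence $h(N)=\alpha_N(z^N_0)$ satisfies $h(N)\nleq_Qh(N^-)$ for all $N$. The function $h$ has countable range and analytic fibers. Its fibers are thus also coanalytic, hence Borel, contradicting the assumption on $Q$.
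\end{proof}

By Lemma~\ref{lem:gaps}, the hypothesis on $R(d)$ is necessary as soon as $Q$ has two incomparable elements.

\section{Some consequences}

For $\phi\colon\omega\to(0,\infty)$ with $\inf\rg(\phi)>0$, consider the complete ultrametric
\[
d_\phi(x,y)=\max\{\phi(x(0)),\phi(y(0))\}\cdot\bar d(x,y)
\]
on $\pre{\omega}{\omega}$. Its hierarchy on Borel sets is shown in \cite[Corollary 4.8 and Theorem 4.10]{MRS} to be very good when $\rg(\phi)$ is finite, and when $\phi$ is injective with range of order type $\omega^*$. Well-foundedness is conjectured there for every reverse well-ordered range.

\begin{corollary}\label{cor:phi}
The $\L(d_\phi)$-hierarchy on Borel sets is very good if $\rg(\phi)$ contains no strictly increasing sequence, and very bad otherwise.
\end{corollary}

\begin{proof}
The second assertion is \cite[Corollary 4.5]{MRS}. For the first, suppose that $R(d_\phi)$ contains a strictly increasing sequence, and write it as $2^{-k_i}\phi(n_i)$. As $\phi$ is bounded, so are the $k_i$. On a subsequence $k_i$ is constant, and then $\phi(n_i)$ is strictly increasing, a contradiction. Now apply Theorem~\ref{th:main}(1).
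\end{proof}

Every compact ultrametric space has a very good $\L(d)$-hierarchy on Borel sets \cite[Theorem 5.2]{MRS}. No other topological condition has this effect.

\begin{corollary}\label{cor:compact}
Let $X$ be a noncompact zero-dimensional Polish space. Then each case of Theorem~\ref{th:main} is realized by a complete ultrametric compatible with the topology of $X$.
\end{corollary}

\begin{proof}
Identify $X$ with a closed subset of $\pre{\omega}{\omega}$. The metric $\bar d$ is in case (1). Since $X$ is not compact, it has a partition into nonempty clopen sets $U_{n,i}$, for $n\in\omega$ and $i<2$. Let $\frac14\leq a_n\leq1\leq b_0\leq b_1\leq\cdots$. For $x\in U_{n,i}$ and $y\in U_{m,j}$ put
\[
d(x,y)=\begin{cases}
\frac14\bar d(x,y)&\text{if $n=m$ and $i=j$},\\
a_n&\text{if $n=m$ and $i\neq j$},\\
b_{\max\{n,m\}}&\text{if }n\neq m.
\end{cases}
\]
This is a complete compatible ultrametric.

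If $a_n=1-2^{-n-1}$ and $b_n=1$, then $R(d)$ contains a strictly increasing sequence. The distances from any fixed point contain none, so there is no honest one, and we are in case (2). If $a_n=\frac14+2^{-n-2}$ and $b_n=n+1$, then any points $x_n\in U_{n+1,0}$ and $y_n\in U_{n+1,1}$ witness that $r_n=b_{n+1}$ is honest, and we are in case (3).
\end{proof}

For $X=\pre{\omega}{\omega}$, the metric constructed for case (2) gives a perfect space which satisfies the hypotheses of \cite[Question 4.11]{MRS} and whose hierarchy is not good.

Finally, write $A\leq_{\aL(d)}B$ if for every $L>1$ some Lipschitz function with constant $L$ reduces $A$ to $B$. This \emph{almost nonexpansive} reducibility was introduced in~\cite{MRS}, and shown there to be semi-linear on Borel sets when $X$ is bounded. The diameter of $X$ is \emph{nontrivially unbounded} if for all $k,\varepsilon>0$ there are $x,y$ with $d(x,y)>k$ such that neither $B(x,\varepsilon)$ nor $B(y,\varepsilon)$ is a singleton.

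\begin{theorem}\label{th:almost}
Let $X$ be an ultrametric Polish space, and consider the $\aL(d)$-hierarchy on its Borel subsets.
\begin{enumerate}[\upshape(1)]
\item If $R(d)$ contains no strictly increasing sequence, the hierarchy is very good.
\item If $R(d)$ contains such a sequence but the diameter of $X$ is not nontrivially unbounded, the hierarchy is semi-linear and ill-founded.
\item If the diameter of $X$ is nontrivially unbounded, then $(\pow(\omega),\subseteq^*)$ embeds into the hierarchy.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) follows from Theorem~\ref{th:main}(1), because a preorder extending a semi-linear well-quasi-order is again one. Part (3) is contained in \cite[Theorem 3.14]{MRS}. That theorem provides clopen sets $\psi(a)$ such that $\psi(a)\leq_{\L(d)}\psi(b)$ if $a\subseteq^*b$, while otherwise no Lipschitz function reduces $\psi(a)$ to $\psi(b)$.

In (2), ill-foundedness comes from Lemma~\ref{lem:gaps}. For semi-linearity we use the rounding trick of \cite[Proposition 4.14]{MRS}. Given $L>1$, round each nonzero distance up to an integer power of $L$. This gives a complete ultrametric $d_L$ with $d\leq d_L\leq Ld$. An honest increasing sequence for $d_L$ would have $d(x_n,x_{n+1})\to\infty$ and $0<d(x_n,y_n)\to0$, which is excluded by hypothesis. So the $\L(d_L)$-hierarchy on Borel sets is semi-linear by Theorem~\ref{th:main}. Functions in $\L(d_L)$ are Lipschitz for $d$ with constant $L$. Thus, given Borel $A$ and $B$, such a function reduces either $A$ to $B$ or $\neg B$ to $A$. One of the two alternatives holds for $L$ arbitrarily close to $1$, and hence for all $L>1$.
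\end{proof}

\section{Nonexpansive reducibility and the Axiom of Choice}\label{sec:choice}

Let $\Bor(X)$ be the set of Borel functions from $X$ to itself. Under $\AC$, \cite[Theorem 6.3]{MRS} embeds $(\pow(\omega),\subseteq)$ into every hierarchy between those of $\L(d)$ and $\Bor(X)$, and \cite[Question 6.13(1)]{MRS} asks whether $\subseteq^*$ embeds into the $\Bor(\pre{\omega}{\omega})$-hierarchy. We answer this by combining a diagonalization like that of \cite[Lemma 6.2]{MRS} with a self-similar coding.

\begin{theorem}[$\AC$]\label{th:choice}
Let $X$ be an uncountable ultrametric Polish space, and let $(Q,\preceq)$ be a quasi-order of size at most $2^{\aleph_0}$. Then there is $\psi\colon Q\to\pow(X)$ such that for all $p,q\in Q$:
\begin{enumerate}[\upshape(1)]
\item if $p\preceq q$, then $\psi(p)\leq_{\L(d)}\psi(q)$;
\item if $\psi(p)\leq_{\Bor(X)}\psi(q)$, then $p\preceq q$.
\end{enumerate}
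\end{theorem}

\begin{proof}
We first work in $\pre{\omega}{2}$, and assume that $Q\subseteq\pre{\omega}{2}$. For $p\in Q$ let
\[
h_p(u)=\langle1,p(0),u(0),p(1),u(1),\dots\rangle.
\]
These maps are injective, strictly contracting for $\bar d$, and have pairwise disjoint ranges. So each $v\in\pre{\omega}{2}$ has at most one representation
\[
v=(h_{p_1}\circ\dots\circ h_{p_k})(0\conc u),\qquad k\geq0.
\]
Given sets $A_p\subseteq\pre{\omega}{2}$ for $p\in Q$, put $v$ in $\theta(p_0)$ if it has such a representation with $p_0\succeq p_1\succeq\dots\succeq p_k$ and $u\in A_{p_k}$. Then $0\conc u\in\theta(p)\iff u\in A_p$, and $h_p$ reduces $\theta(p)$ to $\theta(q)$ whenever $p\preceq q$.

\begin{claim}
The sets $A_p$ can be chosen so that no Borel function reduces $\theta(p)$ to $\theta(q)$ when $p\not\preceq q$.
\end{claim}

\begin{proof}[Proof of the Claim]
List all triples $(f,p,q)$ with $f\in\Bor(\pre{\omega}{2})$ and $p\not\preceq q$ in order type at most $2^{\aleph_0}$. At each stage we decide at most two statements of the form ``$u\in A_p$''. At the stage for $(f,p,q)$, pick $u$ such that ``$u\in A_p$'' is undecided, and let $v=f(0\conc u)$. Either $v\notin\theta(q)$ regardless of our choices, or ``$v\in\theta(q)$'' is equivalent to a single statement ``$u'\in A_{p'}$'' with $p'\preceq q$, and so with $p'\neq p$. In the latter case decide that statement, if this has not yet been done. Then put $u$ in $A_p$ if and only if $v\notin\theta(q)$. This prevents $f$ from being a reduction. Statements left undecided at the end are declared false.
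\end{proof}

To transfer this to $X$, choose points $c_s$ in its perfect kernel, for $s\in\pre{<\omega}{2}$, and positive reals $\varepsilon_n\to0$ such that
\[
c_{s\conc0},c_{s\conc1}\in B[c_s,\varepsilon_n]\quad\text{and}\quad d(c_{s\conc0},c_{s\conc1})>\varepsilon_{n+1}
\]
whenever $s$ has length $n$. Let $e(u)=\lim_nc_{u\restriction n}$. If $u$ and $v$ first differ at $n$, then $\varepsilon_{n+1}<d(e(u),e(v))\leq\varepsilon_n$. So $e$ is a homeomorphism onto a compact set $K$, and each $e\circ h_p\circ e^{-1}$ is nonexpansive on $K$.

For $x\in X$, let $\pi(x)$ be the lexicographically least $u$ minimizing $d(x,e(u))$. Then $\pi\circ e=\id$, and $e\circ\pi$ is nonexpansive. Indeed, if $d(x,y)<\max\{d(x,K),d(y,K)\}$, then $x$ and $y$ have the same distance to each point of $K$, so $\pi(x)=\pi(y)$. Otherwise
\[
d(e(\pi(x)),e(\pi(y)))\leq\max\{d(x,K),d(x,y),d(y,K)\}=d(x,y).
\]

Let $\psi(p)=\pi^{-1}(\theta(p))$. If $p\preceq q$, then $e\circ h_p\circ\pi$ is a nonexpansive reduction of $\psi(p)$ to $\psi(q)$. If a Borel function $f$ reduces $\psi(p)$ to $\psi(q)$, then $\pi\circ f\circ e$ reduces $\theta(p)$ to $\theta(q)$, so $p\preceq q$ by the Claim.
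\end{proof}

The bound $2^{\aleph_0}$ cannot be raised, since each set has at most $2^{\aleph_0}$ preimages under Borel functions.

\begin{remark}
Under $\AC$, separability cannot be dropped from Theorem~\ref{th:main}. Give distinct $x,y\in\pre{\omega}{\omega}$ the distance $1+\bar d(x,y)$. This is a complete ultrametric with no strictly increasing sequence of distances, for which every set is clopen. Its nonexpansive functions are those of $\bar d$, so its hierarchy is very bad by Theorem~\ref{th:choice}.
\end{remark}

Two problems are not addressed here. The first is to compute the order type of the hierarchy in cases (1) and (2) of Theorem~\ref{th:main}, as is done in~\cite{CMS} for continuous reductions. The second is \cite[Question 6.13(2)]{MRS}, on coanalytic sets in the absence of $0^\#$.

\end{document}
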